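\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Het}{H_{\text{\'et}}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}

\title{First order thickenings and lifting of Calabi-Yau varieties of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using only Serre duality and basic properties of Witt vectors, we give a short proof of Yobuko's theorem that a Calabi-Yau variety of finite height in characteristic $p$ lifts modulo $p^2$.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$.
By a \textit{Calabi-Yau variety} of dimension $n$ we mean a smooth proper $k$-variety whose canonical bundle is trivial and whose structure sheaf has no cohomology in degrees $0<i<n$.
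$K3$ surfaces always lift to characteristic zero \cite{D}, but Hirokado \cite{Hi} and Schr\"oer \cite{S} found Calabi-Yau threefolds which do not.
Their examples have infinite \textit{Artin-Mazur height}, an invariant recalled in \S 3.
Yobuko showed that when the height is finite, the first obstruction to lifting vanishes:

\begin{Thm}[\cite{Y}]\label{main}
Every Calabi-Yau variety over $k$ of finite Artin-Mazur height has a smooth lifting to $W_2(k)$.
\end{Thm}

We give a simpler proof of this theorem. As in \cite{Y}, the characteristic and the dimension are arbitrary and projectivity is not assumed.

\begin{Rem}
By \cite{DI}, the theorem gives Hodge to de Rham degeneration for these varieties when $n\leq p$; Petrov \cite{P} has removed this bound.
For projective varieties and odd $p$, Takamatsu \cite{T} starts from the lifting to $W_2(k)$ and obtains one to $W_3(k)$, and one to $W(k)$ if $p\geq n-1$.
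\end{Rem}

The earlier proofs pass through quasi-Frobenius-splittings.
Yobuko constructs such a splitting from the results of van der Geer and Katsura \cite{GK} on the sheaves $B_m\Omega_X$.
He then kills the obstruction class by means of the Cartier operator and the theory of Frobenius liftings in the appendix of \cite{MS}.
Both parts have since been shortened, and the shortest proof that we can assemble from the literature has three steps.
\begin{description}
\item{(a)} The Dieudonn\'e module of the Artin-Mazur group is $H^n(X,W\O_X)$ \cite[II, Corollary 4.3]{AM}. By Cartier-Dieudonn\'e theory, finite height then gives $H^n(X,W\O_X)\otimes\mathbb{Q}\neq0$.
\item{(b)} Grothendieck duality on the non-reduced schemes $(X,W_m\O_X)$ and the trace of Frobenius on their dualizing sheaves $W_m\omega_X$ give a quasi-Frobenius-splitting. See Baudin \cite[Lemma 3.2, Corollary 3.3, Lemma 4.1(b)]{B}.
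\item{(c)} The splitting defines a quotient of a sheaf of Witt vectors, which is a lifting. This is due to Achinger and Zdanowicz \cite[Corollary A.1.2]{AZ}; see also \cite[\S 7.2]{K}.
\end{description}

Our proof follows a single property, that \textit{the top cohomology is not killed by $p$}.
In \S 2 we show that every first order thickening of $X$ with this property contains a lifting of $X$.
In \S 3 we read off from the definition of the height that some $W_m\O_X$ has the property.
In \S 4 we observe that, for the least such $m$, the top cohomology does not change when $(X,W_m\O_X)$ is cut down to first order.
The argument needs no Dieudonn\'e theory, no duality beyond Serre duality on $X$, no obstruction theory and no Frobenius morphism.

Three of its devices have precedents.
Obtaining a splitting by Serre duality goes back to Mehta and Ramanathan \cite[Proposition 9]{MR}.
Dividing by the kernel of a splitting is the idea of Zdanowicz \cite{Z} and of \cite{AZ}, and the lifting we reach is the one in (c) (Remark \ref{compare}).
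A choice of minimal length appears, for the trace of Frobenius, in \cite[Corollary 3.3]{B}.
What we add is the criterion of \S 2 for arbitrary first order thickenings and the direct passage to it from the formal group.

\section*{Notations}
We write $W(k)$ for the Witt ring of $k$ and put $W_m(k)=W(k)/(p^m)$.
Schemes over $k$ are regarded as schemes over $W(k)$.
Varieties are integral, and $X$ always denotes a smooth proper variety of dimension $n$ over $k$; thus $H^0(X,\O_X)=k$.
We write $\Hom$ for $\Hom_{\O_X}$.
Cohomology without a subscript is Zariski cohomology.
It vanishes in degrees above $n$ for every abelian sheaf on $X$ \cite[III, Theorem 2.7]{H1}, so $H^n(X,-)$ is right exact.

\section{First order thickenings and liftings}

A \textit{first order thickening} of $X$ is a scheme $Y$ of finite type over $W(k)$ which contains $X$ as a closed $W(k)$-subscheme defined by an ideal of square zero.
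A \textit{smooth lifting} of $X$ to $W_2(k)$ is a smooth $W_2(k)$-scheme whose reduction modulo $p$ is $X$.

We use Serre duality in the following form \cite[VII, \S 4]{H2}: for coherent sheaves $\mathcal{F}$ on $X$ there is a functorial isomorphism $\Hom(\mathcal{F},\omega_X)\simeq H^n(X,\mathcal{F})^{\vee}$.

\begin{Prop}\label{criterion}
Assume that $\omega_X\simeq\O_X$, and let $Y$ be a first order thickening of $X$ with $pH^n(Y,\O_Y)\neq0$.
Then some closed subscheme of $Y$ is a smooth lifting of $X$ to $W_2(k)$.
\end{Prop}

\begin{proof}
The ideal $J$ of $X$ in $Y$ is a coherent $\O_X$-module and contains $p$.
Let $s\colon\O_X\to J$ be the $\O_X$-linear map with $s(1)=p$.
Multiplication by $p$ on $\O_Y$ is the composition
\[
\O_Y\twoheadrightarrow\O_X\xrightarrow{s}J\hookrightarrow\O_Y,
\]
so $s$ is nonzero on $H^n$.
By Serre duality, the $k$-linear map
\[
s^{\ast}\colon\Hom(J,\O_X)\to\Hom(\O_X,\O_X)=k
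\]
is nonzero.
Hence there is $\phi\in\Hom(J,\O_X)$ with $\phi\circ s=\mathrm{id}$.

Let $\tilde{X}\subset Y$ be defined by the coherent ideal $\Ker\phi$.
Since $s$ is injective and $J=s(\O_X)\oplus\Ker\phi$, the sequence
\[
0\to\O_X\xrightarrow{s}\O_{\tilde{X}}\xrightarrow{r}\O_X\to0
\]
is exact, where $r$ is the restriction map.
As $s\circ r=p$, the kernel and the image of $p$ on $\O_{\tilde{X}}$ are both equal to $\Ker r$.
This says that $\tilde{X}$ is a flat $W_2(k)$-scheme with reduction $X$.
Being flat and of finite type with smooth fibre, it is smooth.
\end{proof}

\section{Artin-Mazur height and Witt vectors}

We recall two standard facts on the Witt vectors of length $m$.

\begin{description}
\item{(W1)}
The ringed space $W_mX=(X,W_m\O_X)$ is a scheme of finite type over $W_m(k)$ \cite[Appendix A]{LZ}.
The projection $W_m\O_X\to\O_X$ to the first component makes $X$ a closed $W(k)$-subscheme of it.
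For $m\geq2$, the Verschiebung $V$ is an isomorphism of abelian sheaves from $W_{m-1}\O_X$ onto the ideal of $X$, and $V(a)V(b)=pV(ab)$ \cite[Lemmas 1.3 and 1.5]{He}.

\item{(W2)}
For $N\geq1$ there is an isomorphism of groups, functorial in the $k$-algebra $R$,
\[
1+tR[t]/(t^{N+1})\ \simeq\prod_{1\leq j\leq N,\ p\nmid j}W_{m_j}(R),
\]
where $m_j$ is the number of integers $i\geq0$ with $jp^i\leq N$.
This is the Artin-Hasse decomposition of the big Witt vectors; see \cite[\S 1, especially Example 1.11]{He}.
\end{description}

Let $X$ be a Calabi-Yau variety.
Its Artin-Mazur group \cite{AM} is the one dimensional formal group $\Phi_X$ whose points in an Artin local $k$-algebra $A$ with residue field $k$ are
\[
\Phi_X(A)=\Ker\bigl(\Het^n(X\otimes_kA,\G_m)\to\Het^n(X,\G_m)\bigr).
\]
A choice of coordinate identifies the set $\Phi_X(A)$ with the maximal ideal of $A$, and multiplication by $p$ with a power series $[p](T)\in k[[T]]$.
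The \textit{Artin-Mazur height} $\height(X)$ is $h$ if this series has order $p^h$, and is $\infty$ if the series is zero.

\begin{Prop}\label{height}
If $X$ is a Calabi-Yau variety with $\height(X)<\infty$, then $pH^n(X,W_m\O_X)\neq0$ for some $m\geq1$.
\end{Prop}

\begin{proof}
Put $N=p^{\height(X)}$ and $A=k[t]/(t^{N+1})$.
Then $[p](t)\neq0$ in $A$, so $p\Phi_X(A)\neq0$.
The schemes $X\otimes_kA$ and $X$ have the same \'etale site, on which
\[
\O_{X\otimes_kA}^{\times}=\O_X^{\times}\times\bigl(1+t\O_X[t]/(t^{N+1})\bigr).
\]
By (W2) we get $\Phi_X(A)\simeq\prod_j\Het^n(X,W_{m_j}\O_X)$, so one of these factors is not killed by $p$.
Finally, the \'etale and Zariski cohomology of $W_m\O_X$ agree, because it is a successive extension of copies of $\O_X$.
\end{proof}

\section{The first order neighbourhood of $X$ in $W_mX$}

By Proposition \ref{height}, Theorem \ref{main} is a special case of the following.

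\begin{Thm}\label{general}
Assume that $\omega_X\simeq\O_X$ and that $pH^n(X,W_m\O_X)\neq0$ for some $m\geq1$.
Then $X$ has a smooth lifting to $W_2(k)$.
\end{Thm}

\begin{proof}
Take the least such $m$. Since $p\O_X=0$, we have $m\geq2$.
Let $I\subset W_m\O_X$ be the ideal of $X$, and let $Y\subset W_mX$ be the first order thickening defined by $I^2$.
The identity $V(a)V(b)=pV(ab)$ gives $I^2=pI$.
As $H^n$ is right exact, we obtain an exact sequence
\[
H^n(X,I)\xrightarrow{p}H^n(X,W_m\O_X)\to H^n(Y,\O_Y)\to0.
\]
By the minimality of $m$, the group $H^n(X,I)\simeq H^n(X,W_{m-1}\O_X)$ is killed by $p$, so the first arrow is zero.
Thus $H^n(Y,\O_Y)\simeq H^n(X,W_m\O_X)$ is not killed by $p$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{Rem}\label{compare}
To compare with earlier work, let $\phi\colon I/I^2\to\O_X$ be the map found in the proof of Proposition \ref{criterion} for this $Y$.
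Since $V(1)=p$ and $aV(b)=V(F(a)b)$, the map $\sigma=\phi\circ V\colon F_{\ast}W_{m-1}\O_X\to\O_X$ is a quasi-Frobenius-splitting in the sense of \cite{Y}.
Our lifting has structure sheaf $W_m\O_X/V(\Ker\sigma)$, so it is the one attached to $\sigma$ in \cite{AZ}.
\end{Rem}

\begin{Rem}
For Calabi-Yau varieties, the criterion of Proposition \ref{criterion} is also necessary.
Indeed, a smooth lifting $\tilde{X}$ is itself a first order thickening, and $p=s\circ r$ on $\O_{\tilde{X}}$ as in \S 2.
The map $r$ is surjective on $H^n$.
It is also surjective on $H^{n-1}$, because $H^{n-1}(X,\O_X)$ is zero or consists of constants.
Hence $s$ is injective on $H^n$, and $pH^n(\tilde{X},\O_{\tilde{X}})\simeq H^n(X,\O_X)\neq0$.
\end{Rem}

\end{document}
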